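# Orientation of non-spherical particles in a fully anisotropic random flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orientation of a small body of revolution is studied in a homogeneous, incompressible, Gaussian flow that is white in time. No rotational or mirror symmetry is imposed and a uniform mean gradient is allowed, so that the flow has 35 parameters. All the cases in which the orientation obeys detailed balance are determined. They form three families, with 16, 13 and 12 parameters. The stationary probability density function is, respectively, a power of one quadratic form, a product of powers of two quadratic forms, or a confluent limit of such a product. The known four-parameter solution for axisymmetric flows is a special case. Triaxial flows give rise to regimes with two or three orthogonal preferred axes, or with two oblique ones. When detailed balance fails, the density is obtained as a convergent series of polynomials.

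## 1. Introduction

The rheology of a fibre suspension and the optical properties of an ice cloud depend on how the suspended particles are oriented (Voth & Soldati 2017). A small body of revolution rotates according to the equation of Jeffery (1922), in which the shape enters through a single coefficient (Bretherton 1962). In isotropic turbulence such a particle aligns with the local velocity gradient (Chevillard & Meneveau 2013; Gustavsson, Einarsson & Mehlig 2014), but its orientation in the laboratory frame is uniformly distributed. A non-uniform probability density function (p.d.f.) of orientations is therefore a signature of anisotropy.

Analytical studies of this p.d.f. mostly use the white-in-time flow of Kraichnan (1968). Turitsyn (2007) considered isotropic fluctuations superposed on a mean shear. In two dimensions the orientation is a single angle, and anisotropic fluctuations can be treated by quadrature (Chetrite, Delannoy & Gawędzki 2007; Campana, Bossy & Bec 2022). In three dimensions, Vincenzi (2013) found the exact stationary p.d.f. for zero-mean flows that are invariant under rotations about an axis and under reflections, and he identified four regimes. Wilkinson & Kennard (2012) treated the related problem of an axisymmetric random strain. Recent work has added gravitational settling (Mishra & Roy 2026; Roy 2026). Vincenzi's solution appears to remain the most general exact one for anisotropic fluctuations in three dimensions. It rests on two consequences of axisymmetry: the polar angle decouples, and the stationary probability current vanishes.

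Here, the symmetry assumption is removed. The problem no longer reduces to one angle, but the current may still vanish. All the flows for which it does are found, together with their p.d.f.s. The list contains Vincenzi's solution, the Boltzmann distribution of a Brownian particle in a pure strain (Brenner 1974; Bingham 1974), and the angular Gaussian distribution (Tyler 1987). Its generic members have no axis of symmetry and, to my knowledge, are new, as is the proof that the list is complete.

That proof relies on the geometry of plane curves. The tangency condition on which it is based was used by Bakry, Orevkov & Zani (2021) to classify planar diffusions with polynomial eigenfunctions, and it is related to the closure conditions for quasi-exactly solvable operators (González-López, Kamran & Olver 1994). One step uses a branched-cover construction due to Soukhanov (2014).

The model is defined in § 2 and its Fokker–Planck equation is derived in § 3. Section 4 contains the classification, explicit examples and the orientation regimes. Flows with a current are treated in § 5, and § 6 concludes. The longer proofs are given in the appendices.

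## 2. Orientation dynamics

The particle is inertialess, neutrally buoyant, fore–aft symmetric and smaller than the scales of the flow. The unit vector $\boldsymbol N$ along its axis obeys the Stratonovich equation

$$\dot{\boldsymbol N}=\kappa\boldsymbol N-(\boldsymbol N\cdot\kappa\boldsymbol N)\boldsymbol N+\sqrt{\mathcal D_R}\,(I-\boldsymbol N\otimes\boldsymbol N)\boldsymbol\xi,\qquad \kappa=\Omega+\gamma E. \tag{2.1}$$

Here $\Omega$ and $E$ are the antisymmetric and symmetric parts of $G_{ij}=\partial_jv_i$, $\boldsymbol\xi$ is a unit white noise, and $\mathcal D_R\ge0$. The shape coefficient $\gamma$ equals $1$ for rods and $-1$ for discs. Spheres, $\gamma=0$, are excluded.

The velocity is the sum of a linear mean flow, with constant traceless gradient $\bar G=\bar\Omega+\bar E$, and a smooth, homogeneous, incompressible Gaussian field that is white in time. Along a trajectory, the fluctuating gradient $G'$ has the same law as at a fixed point (Falkovich, Gawędzki & Vergassola 2001):

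$$\langle G'_{ij}(t+\tau)G'_{lm}(t)\rangle=\Gamma_{ijlm}\,\delta(\tau).$$

Homogeneity and incompressibility give

$$\Gamma_{ijlm}=\Gamma_{ljim}=\Gamma_{imlj},\qquad \Gamma_{iilm}=0. \tag{2.2}$$

Thus $\Gamma$ has 27 independent components and $\bar G$ has 8. A tensor satisfying (2.2) is called *realisable* if it arises from an actual velocity field.

From now on, quantities inside angle brackets are the fluctuating parts, and the factor $\delta(\tau)$ is omitted. By (2.2), $\langle G^2\rangle=0$. Hence $\langle E\Omega+\Omega E\rangle=0$ and

$$\Pi\equiv\langle E^2\rangle=-\langle\Omega^2\rangle,\qquad \langle\kappa^2\rangle=-(1-\gamma^2)\Pi. \tag{2.3}$$

For a symmetric matrix $P$, the notation $q_P(\boldsymbol n)=\boldsymbol n\cdot P\boldsymbol n$ is used. The relation $M\simeq M'$ means that $M-M'$ is a multiple of $I$.

## 3. Fokker–Planck equation for the probability density function of the orientation vector

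Extend test functions $f$ from the unit sphere to $\mathbb R^3\setminus\{0\}$ as homogeneous functions of degree $0$, and extend the p.d.f. $\psi$ with degree $-3$. Since the field $\kappa\boldsymbol n$ is solenoidal, the generator of (2.1) is $V\boldsymbol n\cdot\nabla f+\frac12\nabla\cdot(D\nabla f)$, where

$$V=\bar\Omega+\gamma\bar E,\qquad D(\boldsymbol n)=\langle\kappa\boldsymbol n\otimes\kappa\boldsymbol n\rangle+\mathcal D_R(|\boldsymbol n|^2I-\boldsymbol n\otimes\boldsymbol n).$$

On the sphere, the divergence of a field of degree $-2$ equals the surface divergence of its tangential part. Integration by parts therefore gives

$$\partial_t\psi=\mathcal F\psi\equiv-\nabla\cdot\boldsymbol J,\qquad \boldsymbol J=\psi V\boldsymbol n-\tfrac12D\nabla\psi. \tag{3.1}$$

The tangential part of $\boldsymbol J$ is the probability current. Detailed balance means that this current vanishes in the stationary state.

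The coefficients of (3.1) are not unique. Because $\boldsymbol n\cdot\nabla\psi=-3\psi$, the substitution

$$D\to D+T\boldsymbol n\otimes\boldsymbol n+\boldsymbol n\otimes T\boldsymbol n,\qquad V\to V-\tfrac32T+sI \tag{3.2}$$

changes $\boldsymbol J$ by a radial vector only, for any constant matrix $T$ and scalar $s$. It adds $5T\boldsymbol n+(\operatorname{tr}T)\boldsymbol n$ to $\nabla\cdot D$. It thus leaves unchanged the *diffusion form* $\mathcal A$ and, up to a multiple of $I$, the *drift matrix* $Y$:

$$\mathcal A(\boldsymbol n,\boldsymbol p)=\boldsymbol p\cdot D(\boldsymbol n)\boldsymbol p\quad(\boldsymbol p\cdot\boldsymbol n=0),\qquad Y\boldsymbol n=V\boldsymbol n+\tfrac3{10}\nabla\cdot D. \tag{3.3}$$

Conversely, two pairs $(D,V)$ with the same $\mathcal A$ and $Y$ are related by (3.2), since a biquadratic form that vanishes for $\boldsymbol p\cdot\boldsymbol n=0$ is divisible by $\boldsymbol p\cdot\boldsymbol n$. In terms of the flow,

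$$\mathcal A=\langle(\boldsymbol p\cdot\kappa\boldsymbol n)^2\rangle+\mathcal D_R|\boldsymbol n|^2|\boldsymbol p|^2,\qquad Y\simeq\bar\Omega+\gamma\bar E-\tfrac3{10}(1-\gamma^2)\Pi. \tag{3.4}$$

For given $\gamma$ and $\mathcal D_R$, every pair $(\mathcal A,Y)$ comes from exactly one pair $(\Gamma,\bar G)$ (appendix A). The tensor $\Gamma$ is realisable at least when $\mathcal A$ is close to $k|\boldsymbol n|^2|\boldsymbol p|^2$ with $k>\mathcal D_R$ (appendix B). Flows may therefore be specified through $\mathcal A$ and $Y$.

It is assumed throughout that

$$\mathcal A(\boldsymbol n,\boldsymbol p)>0\quad\text{for all real non-zero }\boldsymbol n\perp\boldsymbol p. \tag{3.5}$$

This holds for every realisable flow if $\mathcal D_R>0$. Equation (3.1) then has a unique stationary p.d.f., which is smooth and positive.

## 4. Stationary statistics of the orientation vector

The main result is the following. All the matrices $P,Q,B,C$ in it are symmetric, and $\mathcal N$ is a normalisation constant.

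*Under (3.5), the stationary current vanishes if and only if $(\mathcal A,Y)$ belongs to one of the three families below. The stationary p.d.f. is then the function $\psi$ indicated.*

**Family I.** The matrices $P,B,C$ are real, $P$ is positive definite, and

$$\begin{gathered}\mathcal A=q_P(\boldsymbol n)\,q_C(\boldsymbol p)+q_B(\boldsymbol n)\,q_{P^{-1}}(\boldsymbol p),\qquad Y\simeq\tfrac35P^{-1}B-\tfrac9{10}CP,\\ \psi=\mathcal N q_P^{-3/2}.\end{gathered} \tag{4.1}$$

**Family II.** The exponents satisfy $\alpha+\beta=-3/2$, and

$$\begin{gathered}\mathcal A=\lambda\,q_P(\boldsymbol n)\,q_{Q^{-1}}(\boldsymbol p)+\mu\,q_Q(\boldsymbol n)\,q_{P^{-1}}(\boldsymbol p),\\ Y\simeq(\alpha+\tfrac35)\lambda\,Q^{-1}P+(\beta+\tfrac35)\mu\,P^{-1}Q,\\ \psi=\mathcal N q_P^{\alpha}\,q_Q^{\beta}.\end{gathered} \tag{4.2}$$

Either all the parameters are real and $P,Q$ are positive definite, or $(Q,\mu,\beta)$ is the complex conjugate of $(P,\lambda,\alpha)$ and $\operatorname{Re}P$ is positive definite.

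**Family III.** All the parameters are real, $P$ is positive definite, $S=P^{-1}Q$, and

$$\begin{gathered}\mathcal A=\lambda\,q_P(\boldsymbol n)\,q_{P^{-1}}(\boldsymbol p)+\mu\left[q_P(\boldsymbol n)\,q_{SP^{-1}}(\boldsymbol p)+q_Q(\boldsymbol n)\,q_{P^{-1}}(\boldsymbol p)\right],\\ Y\simeq(\lambda-\tfrac3{10}\mu)S+\mu S^2,\\ \psi=\mathcal N q_P^{-3/2}\exp(q_Q/q_P).\end{gathered} \tag{4.3}$$

Necessity is proved in appendices C and D. To check sufficiency, note that in all three cases one may take $D=q_PC+q_BP^{-1}$. In family II, $B=\mu Q$ and $C=\lambda Q^{-1}$. In family III, $B=\mu Q$ and $C=(\lambda I+\mu S)P^{-1}$. Up to a multiple of $\boldsymbol n$, the vector $\frac12D\nabla\ln\psi$ equals, respectively,

$$-\tfrac32CP\boldsymbol n,\qquad(\alpha\lambda Q^{-1}P+\beta\mu P^{-1}Q)\boldsymbol n,\qquad(CQ-\tfrac32CP)\boldsymbol n.$$

The current vanishes exactly when $V\boldsymbol n$ equals this vector up to a multiple of $\boldsymbol n$. Adding $\frac3{10}\nabla\cdot D=\frac35(CP+P^{-1}B)\boldsymbol n$ gives the stated values of $Y$.

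Once rescalings and shifts of the matrices are discounted, the families have 16, 13 and 12 parameters. Each contains the isotropic flow. By § 3, each therefore contains realisable triaxial flows for every particle shape.

In the flows of Vincenzi (2013), the azimuthal current vanishes by reflection symmetry and the meridional one by stationarity. All those flows thus belong to the list. If $P$ and $Q$ are axisymmetric about a common axis, the meridional diffusivity $\mathcal A_{\vartheta\vartheta}$ in family II is proportional to $q_Pq_Q$, and

$$\psi\propto\mathcal A_{\vartheta\vartheta}^{-3/4}\,(q_P/q_Q)^{\alpha+3/4}.$$

The branches of his formula with negative and positive discriminant are the real and complex cases of family II. The branch with zero discriminant belongs to family III.

A mean flow is not needed to obtain triaxial solutions, as two examples show. The first concerns rods and discs with $\mathcal D_R=0$. Let $B$ and $C$ be positive definite, put $K=CB$, and consider

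$$\Gamma_{ijlm}=C_{il}B_{jm}-\tfrac15(\delta_{ij}K_{lm}+\delta_{im}K_{lj}+\delta_{lj}K_{im}+\delta_{lm}K_{ij})+\tfrac1{20}\operatorname{tr}K\,(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{lj}). \tag{4.4}$$

This tensor satisfies (2.2). The matrix $C$ describes the anisotropy of the velocity components, and $B$ that of their spatial variation. The two need not commute. The tensor is realisable whenever the eigenvalues of $K$ lie within a factor 6 of one another (appendix B). This places no restriction on $B$ alone, so the anisotropy can be arbitrarily strong.

For rods, $\mathcal A=q_B(\boldsymbol n)q_C(\boldsymbol p)$ and $Y\simeq0$. For discs, $B$ and $C$ are exchanged. Equation (4.2) with $\mu=0$ gives

$$\begin{aligned}\psi_{\rm rod}&=\mathcal N(\boldsymbol n\cdot B\boldsymbol n)^{-3/5}(\boldsymbol n\cdot C^{-1}\boldsymbol n)^{-9/10},\\ \psi_{\rm disc}&=\mathcal N(\boldsymbol n\cdot C\boldsymbol n)^{-3/5}(\boldsymbol n\cdot B^{-1}\boldsymbol n)^{-9/10}.\end{aligned} \tag{4.5}$$

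The exponents are the same for all the flows of this eleven-parameter class.

The second example applies to any $\gamma$ and $\mathcal D_R$. Let $H$ be symmetric and traceless, and take $\mathcal A=k\,q_{I+H}(\boldsymbol n)\,q_{I-H}(\boldsymbol p)$ with $k>\mathcal D_R$. The corresponding $\Gamma$ is realisable if $H$ is small enough. Equation (A 2) gives $\Pi\simeq4kH^2/(7+3\gamma^2)$, while (4.2) requires $Y\simeq-(\alpha+\frac35)kH^2$. Comparison with (3.4) for $\bar G=0$ yields

$$\psi=\mathcal N\,q_{I+H}^{\alpha}\,q_{(I-H)^{-1}}^{\beta},\qquad \alpha=-\frac{3(1+\gamma^2)}{7+3\gamma^2},\qquad \beta=-\frac{3(5+\gamma^2)}{2(7+3\gamma^2)}. \tag{4.6}$$

The preferred orientations, that is, the local maxima of $\psi$, can now be described. In family I they are the eigenvectors of $P$ with the smallest eigenvalue. Consider family II with $\alpha\beta\ne0$, or family III. Suppose that $P$ and $Q$ are diagonal in an orthonormal basis $\boldsymbol e_1,\boldsymbol e_2,\boldsymbol e_3$, with entries $P_i$ and $Q_i$. Suppose also that $I,P,Q$ are linearly independent, since otherwise $\psi$ is a function of a single quadratic form on the sphere.

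Let $\boldsymbol u=(u,v)$ denote $(q_P,q_Q)$, or $(\operatorname{Re}q_P,\operatorname{Im}q_P)$ in the complex case. On the sphere $\boldsymbol u=\sum_in_i^2\boldsymbol u_i$, with $\boldsymbol u_i=\boldsymbol u(\boldsymbol e_i)$. Each octant is thus mapped one-to-one onto the triangle with vertices $\boldsymbol u_i$. Moreover, $\psi=\mathcal N\rho^{-3/2}$ with $\rho=u\,\phi(v/u)$, where

$$\phi(x)=x^{-2\beta/3},\qquad \phi(x)=\sqrt{1+x^2}\,\exp\!\left(\tfrac43\operatorname{Im}\alpha\,\arctan x\right),\qquad \phi(x)=\mathrm e^{-2x/3}$$

in the real, complex and confluent (family III) cases, respectively. Along rays from the origin, $\rho$ increases linearly. Along all other lines it is strictly concave in the real case with $\alpha,\beta<0$, and strictly convex in every other case.

If $\rho$ is concave, it has no local minimum inside a segment, so its minima are vertices. If $\rho$ is convex, it has a single local minimum on the triangle, and this lies on the boundary. Hence exactly four regimes are possible.

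(i) *Tumbling along one axis.* The only maxima of $\psi$ are $\pm\boldsymbol e_i$ for one value of $i$.

(ii) *Switching between two orthogonal axes.* The maxima are $\pm\boldsymbol e_i$ and $\pm\boldsymbol e_j$. This requires real $\alpha,\beta<0$.

(iii) *Switching among three orthogonal axes.* All six directions $\pm\boldsymbol e_i$ are maxima. This also requires real $\alpha,\beta<0$.

(iv) *Alignment with two oblique axes.* The maxima are $\pm\cos\vartheta_\star\,\boldsymbol e_i\pm\sin\vartheta_\star\,\boldsymbol e_j$ for one pair $(i,j)$, and no principal axis is preferred. This requires a convex $\rho$.

The regime is read off from the derivatives $\sigma_{ij}$ of $\ln\psi$ at $\boldsymbol e_i$ with respect to $n_j^2$. In families II and III these are, respectively,

$$\sigma_{ij}=\frac32+\alpha\frac{P_j}{P_i}+\beta\frac{Q_j}{Q_i},\qquad \sigma_{ij}=\frac32\left(1-\frac{P_j}{P_i}\right)+\frac{P_iQ_j-P_jQ_i}{P_i^2}.$$

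The axis $\boldsymbol e_i$ is preferred if both of its $\sigma_{ij}$ are negative, and it is not preferred if one is positive. In family II, the derivative of $\ln\psi$ along an edge, multiplied by $q_Pq_Q$, is linear in $n_j^2$. The angle in regime (iv) is therefore given by

$$\tan^2\vartheta_\star=\frac{P_iQ_i\,\sigma_{ij}}{P_jQ_j\,\sigma_{ji}}.$$

In family III, $P_iQ_i$ and $P_jQ_j$ are replaced by $P_i^2$ and $P_j^2$.

All four regimes occur for rods with $\mathcal D_R=0$ in realisable zero-mean flows. In (4.5), take $P=B=\operatorname{diag}(s_i^3)$ and $Q=C^{-1}=\operatorname{diag}(s_i^{-2})$, with distinct $s_i$ close to 1. Then $\rho=1$ at the three vertices, and $\rho>1$ elsewhere by concavity. This is regime (iii).

Next replace $\boldsymbol u_3$ by $t(\boldsymbol u_1+\boldsymbol u_2)/2$. The eigenvalues $P_i/Q_i$ of $K$ remain close to 1. For $t>1$, the ray from $\boldsymbol u_3$ towards the origin enters the triangle, so $\boldsymbol e_3$ ceases to be preferred and regime (ii) results. If $t$ is so small that both coordinates of $\boldsymbol u_3$ are less than those of $\boldsymbol u_1$ and $\boldsymbol u_2$, regime (i) results.

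Finally, take a weakly anisotropic axisymmetric flow of family II in Vincenzi's oblique regime, where the maxima form a cone. Stretch it slightly by the map $\boldsymbol v(\boldsymbol x)\to L\boldsymbol v(L^{-1}\boldsymbol x)$ with $L=\operatorname{diag}(t,1,1)$. For rods this replaces $\psi(\boldsymbol n)$ by a multiple of $\psi(L^{-1}\boldsymbol n)$, and hence $\boldsymbol u_1$ by $\boldsymbol u_1/t^2$. The triangle becomes non-degenerate while the maximum stays away from its vertices. This is regime (iv).

## 5. Stationary statistics in the presence of a probability current

The three families have at most 16 parameters. A generic anisotropic flow therefore sustains a circulation of probability on the sphere, even when it has no mean vorticity.

The p.d.f.s (4.2) and (4.3) persist in some of these flows. Let $\boldsymbol w=P\boldsymbol n\times Q\boldsymbol n$, multiplied by $\mathrm i$ in the complex case. Then $\nabla\cdot\boldsymbol w=0$ and $\boldsymbol w\cdot\nabla\psi=0$. For a constant vector $\boldsymbol t$, add $\boldsymbol t\otimes\boldsymbol w+\boldsymbol w\otimes\boldsymbol t$ to $D$ and $-\frac12(\boldsymbol t\cdot\nabla)\boldsymbol w$ to $V\boldsymbol n$. The vector $\boldsymbol J$ changes by $-\frac12(\boldsymbol t\cdot\nabla)(\psi\boldsymbol w)$, which is solenoidal. Hence $\psi$ is still the stationary p.d.f. after the three-parameter change

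$$\mathcal A\to\mathcal A+2(\boldsymbol t\cdot\boldsymbol p)(\boldsymbol w\cdot\boldsymbol p),\qquad Y\boldsymbol n\to Y\boldsymbol n-\tfrac15(\boldsymbol t\cdot\nabla)\boldsymbol w,$$

provided that (3.5) continues to hold.

For an arbitrary flow, $\psi$ can be expanded about the uniform distribution. Choose $k>0$, let $\mathcal F_0$ be $k/2$ times the spherical Laplacian, and define

$$\psi_0=\frac1{4\pi},\qquad \mathcal F_0\psi_{m+1}=(\mathcal F_0-\mathcal F)\psi_m,\qquad \int\psi_{m+1}=0. \tag{5.1}$$

On the sphere, $\mathcal F$ raises the degree of a polynomial by at most four, and $\mathcal F_0$ is diagonal on spherical harmonics. Each $\psi_m$ is thus a polynomial of degree at most $4m$, obtained by finitely many algebraic operations. For instance, (3.1) gives

$$4\pi\mathcal F\psi_0=3\gamma q_{\bar E}+\tfrac{15}2\gamma^2\langle q_E^2\rangle-3\gamma^2q_\Pi-3\gamma\,\boldsymbol n\cdot\langle E\Omega\rangle\boldsymbol n.$$

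Write $\langle q_E^2\rangle=h_4+\frac47q_{\Pi'}+\frac2{15}\operatorname{tr}\Pi$, where $h_4$ is a harmonic of degree four and $\Pi'$ is the traceless part of $\Pi$. Then

$$\psi_1=\frac1{4\pi k}\left[\gamma\,\boldsymbol n\cdot\left(\bar E-\langle E\Omega\rangle+\tfrac37\gamma\Pi'\right)\boldsymbol n+\tfrac34\gamma^2h_4\right]. \tag{5.2}$$

For weak anisotropy, with $k$ the isotropic part of $\mathcal A$, this is the leading correction to the uniform p.d.f. The mean strain and the strain–vorticity correlation act oppositely on prolate and oblate particles. The strain covariance acts on both in the same way.

For strong anisotropy $\sum\psi_m$ may diverge, but a standard conformal resummation always applies (appendix E). For every flow satisfying (3.5), there is $r_0<1$ with the following property. If $r_0<r<1$ and the formal series

$$\sum_{m\ge0}\left[\frac{\ln(1-rz)}{\ln(1-r)}\right]^m\psi_m(\boldsymbol n) \tag{5.3}$$

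is rearranged in powers of $z$, then at $z=1$ it converges to $\psi$, uniformly on the sphere and at a geometric rate.

## 6. Conclusions

The exact solution known for axisymmetric random flows belongs to a much larger class, in which the p.d.f. of orientations is built from at most two quadratic forms. The forms need share neither an axis of symmetry nor their principal directions. Equations (4.1)–(4.3) exhaust the non-degenerate homogeneous flows with zero stationary current. In triaxial flows, the rings and cones of preferred orientations found under axisymmetry generically give way to isolated axes.

Some limitations remain. The flow is Gaussian and white in time. Without axisymmetry, whether a given flow belongs to one of the families depends in general on $\gamma$ and $\mathcal D_R$. The regimes were classified only for $P$ and $Q$ with common principal axes. Closed-form p.d.f.s with a non-zero current exist, as § 5 shows, and they have not been classified. Lastly, the threshold $r_0$ for (5.3) is not explicit.

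## Appendix A. Correspondence between flows and coefficients

The calculations here are linear in $\Gamma$ and use only (2.2). Put

$$\mathcal A_0=\langle(\boldsymbol p\cdot\Omega\boldsymbol n+\gamma\,\boldsymbol p\cdot E\boldsymbol n)^2\rangle.$$

The cross term is odd under $\boldsymbol n\leftrightarrow\boldsymbol p$, and the other two terms are even. Sum the even part over an orthonormal pair of vectors $\boldsymbol p$ normal to the unit vector $\boldsymbol n$. By (2.3), the result is the quartic form $f=(1+\gamma^2)|\boldsymbol n|^2q_\Pi-\gamma^2\langle q_E^2\rangle$, and

$$\nabla^2f=(14+6\gamma^2)\,q_\Pi+2(1+\gamma^2)|\boldsymbol n|^2\operatorname{tr}\Pi. \tag{A 1}$$

Suppose that $\mathcal A_0=0$. Then $\Pi=0$ by (A 1), so the covariance of $\Omega$ vanishes. The two remaining terms of $\mathcal A_0$ have opposite parities and vanish separately. As $\gamma\neq0$, it follows that $\langle(\boldsymbol p\cdot G\boldsymbol n)^2\rangle=0$ for $\boldsymbol p\perp\boldsymbol n$. Hence

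$$\Gamma_{ijlm}n_jn_m=(T\boldsymbol n)_in_l+n_i(T\boldsymbol n)_l$$

for some $T$. The left-hand side has zero divergence by (2.2), so $5T+(\operatorname{tr}T)I=0$. Thus $T=0$ and $\Gamma=0$.

The map $\Gamma\mapsto\mathcal A_0$ is therefore injective. Its target has dimension $36-9=27$ and its domain has at least this dimension, so it is bijective. Equation (3.4) then determines $\bar G$ from $Y$.

If $\mathcal A=q_B(\boldsymbol n)q_C(\boldsymbol p)$, then, apart from a multiple of $|\boldsymbol n|^4$,

$$f=\tfrac12|\boldsymbol n|^2(q_B\operatorname{tr}C+q_C\operatorname{tr}B)-q_Bq_C.$$

Equation (A 1) gives

$$(14+6\gamma^2)\Pi\simeq5(\operatorname{tr}C)B+5(\operatorname{tr}B)C-4(BC+CB). \tag{A 2}$$

## Appendix B. Realisability of the covariance tensor

Let $\boldsymbol e\perp\boldsymbol k$, and let $\xi_1,\xi_2$ be independent white noises. The wave $\boldsymbol e\,[\xi_1\cos(\boldsymbol k\cdot\boldsymbol x)+\xi_2\sin(\boldsymbol k\cdot\boldsymbol x)]$ is homogeneous and incompressible. Its gradient has covariance $W_{ijlm}=e_ik_je_lk_m$. Any superposition of such tensors with non-negative weights is realisable.

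Denote by $[\,\cdot\,]$ the average over orthonormal pairs $(\boldsymbol e,\boldsymbol k)$, so that $[W]$ is the isotropic tensor. Consider the linear map $\Theta\mapsto[(\Theta:W)W]$ on tensors satisfying (2.2). If the image of $\Theta$ is zero, then $[(\Theta:W)^2]=0$, and $\Theta=0$ by the divergence argument of appendix A. The map is therefore onto. Every tensor near $[W]$ can thus be written as $[(1+\Theta:W)W]$ with a positive weight, and it is realisable.

Now consider (4.4). The map $\boldsymbol v(\boldsymbol x)\to L\boldsymbol v(L^{-1}\boldsymbol x)$ preserves realisability and the form of (4.4), with $C\to LCL^{\rm T}$ and $B\to L^{-\rm T}BL^{-1}$. One may thus assume that $B=I$ and $C=\operatorname{diag}(c_i)$, where the $c_i$ are the eigenvalues of $K$. By mirror symmetry and (2.2), $\Gamma$ is then determined by

$$\Gamma_{ijij}=c_i,\qquad -\Gamma_{iijj}=(3c_i+3c_j-c_l)/20\qquad(i,j,l\text{ distinct, no sum}).$$

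The average of the two waves with $\boldsymbol e=(s,\pm t,0)$ and $\boldsymbol k=(t,\mp s,0)$ contributes $s^4$ to $\Gamma_{1212}$, $t^4$ to $\Gamma_{2121}$ and $s^2t^2$ to $-\Gamma_{1122}$. A wave with $\boldsymbol e=\boldsymbol e_i$ and $\boldsymbol k=\boldsymbol e_j$ contributes to $\Gamma_{ijij}$ alone. Hence $\Gamma$ is realisable if

$$0\le3c_i+3c_j-c_l\le20\sqrt{c_ic_j}.$$

Both inequalities hold when $\max c_i\le6\min c_i$.

## Appendix C. Complex singularities of a p.d.f. with zero current

Assume (3.5) and that the stationary current vanishes. Then $\boldsymbol g=\nabla\ln\psi$ satisfies

$$D\boldsymbol g=2V\boldsymbol n+\chi\boldsymbol n,\qquad \boldsymbol n\cdot\boldsymbol g=-3 \tag{C 1}$$

for some scalar function $\chi$. Up to sign, the determinant of this linear system for $(\boldsymbol g,\chi)$ is the sextic

$$\Lambda(\boldsymbol n)=\boldsymbol n\cdot\operatorname{adj}(D)\,\boldsymbol n.$$

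For real unit $\boldsymbol n$, $\Lambda$ is the determinant of $\mathcal A(\boldsymbol n,\cdot)$. Hence $\Lambda$ has no non-zero real zeros. By Cramer's rule $\boldsymbol g$ is rational, and its least common denominator $Z=\prod F_\nu^{m_\nu}$ divides $\Lambda$. Here the $F_\nu$ are distinct irreducible complex forms.

The form $\boldsymbol g\cdot\mathrm d\boldsymbol n$ is closed. A closed rational one-form with denominator $Z$ is a linear combination of the $\mathrm dF_\nu/F_\nu$ plus the differential of a polynomial divided by $\prod F_\nu^{m_\nu-1}$ (Cerveau & Mattei 1982). Thus

$$\ln\psi=\sum_\nu\alpha_\nu\ln F_\nu+\frac{R}{\prod_\nu F_\nu^{m_\nu-1}},\qquad \sum_\nu\alpha_\nu\deg F_\nu=-3, \tag{C 2}$$

where, by homogeneity, $R$ has the same degree as its denominator. In particular, $Z$ is not constant. If $m_\nu=1$ then $\alpha_\nu\ne0$, and if $m_\nu>1$ then $F_\nu$ does not divide $R$. In either case, the leading pole of $\boldsymbol g$ along $F_\nu=0$ is a non-zero multiple of $\nabla F_\nu$. Since $\boldsymbol n\times D\boldsymbol g$ is a polynomial by (C 1), each $F=F_\nu$ obeys the tangency condition

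$$F\ \text{ divides }\ \boldsymbol n\times D\nabla F. \tag{C 3}$$

This condition is unaffected by (3.2) and by complex linear changes of $\boldsymbol n$.

The rest of this appendix shows that *every $F_\nu$ has degree two*.

A complex form of odd degree has a real zero on the sphere, by the Borsuk–Ulam theorem. Hence $\Lambda$ has no factor of odd degree. Suppose that $F$ has degree four or six. Its complex conjugate also divides $\Lambda$, so $F$ is real up to a constant. The curve $\mathcal C=\{F=0\}$ in $\mathbb{CP}^2$ has no real points, and its singular points therefore come in conjugate pairs of the same type. By the genus formula, their delta invariants add up to at most 3 for a quartic and at most 10 for a sextic.

The form $\mathcal A$ defines a holomorphic symmetric contravariant tensor $A$ on $\mathbb{CP}^2$. In the chart $\boldsymbol n=(x,y,1)$, its components are the products, with respect to $D$, of the covectors $(1,0,-x)$ and $(0,1,-y)$. It follows that $\det A=\Lambda$. It also follows that the components have degree at most four, and that their quartic part is a multiple of $(x,y)\otimes(x,y)$. Condition (C 3) states that $A\,\mathrm dF=0$ on $\mathcal C$.

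*Quartics.* On a locally parametrised branch $\boldsymbol c(t)$ of $\mathcal C$, the tangency condition gives $A=\sigma(t)\,\dot{\boldsymbol c}\otimes\dot{\boldsymbol c}$. This defines a meromorphic section $\sigma$ of the square of the tangent bundle of the normalisation of $\mathcal C$. It is holomorphic wherever $\dot{\boldsymbol c}\ne0$. It is not identically zero, because $F^2$ would otherwise divide $\Lambda$. There are three possibilities.

If $\mathcal C$ is smooth, it has genus three. The bundle has negative degree and no such section exists.

If $\mathcal C$ has two nodes, it has genus one and the bundle is trivial. At a node, $A$ is a multiple of the squares of two different tangents, so it vanishes. Then $\sigma$ has a zero, which is impossible.

If $\mathcal C$ has two ordinary cusps, the genus is again one. In local coordinates with $\boldsymbol c=(t^2,t^3)$, both $t^2\sigma$ and $t^3\sigma$ are restrictions of holomorphic functions. They are thus power series without a linear term, which forces $\sigma$ to be holomorphic. Hence $\sigma$ is unique up to a constant factor.

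In this last case, place the cusps at $(1:0:0)$ and $(0:1:0)$. By Bézout's theorem, the line joining them is not a cuspidal tangent, so the tangents may be taken as $y=0$ and $x=0$. Then

$$F=s^2+\ell,\qquad s=xy+\text{const.},\qquad \ell=c_0+c_1x+c_2y.$$

The tangent field $\boldsymbol\tau=(F_y,-F_x)$ equals $2s\boldsymbol a+\boldsymbol b$, with $\boldsymbol a=(x,-y)$ and $\boldsymbol b=(c_2,-c_1)$. At the first cusp $x\sim t^{-2}$, $y\sim t$, and $F_x$ is bounded. The second cusp is similar. So $\boldsymbol\tau$ is holomorphic on the normalisation, and $A=c\,\boldsymbol\tau\otimes\boldsymbol\tau$ on $\mathcal C$ for a constant $c$. Now

$$A_0\equiv\boldsymbol\tau\otimes\boldsymbol\tau-4F\,\boldsymbol a\otimes\boldsymbol a=-4\ell\,\boldsymbol a\otimes\boldsymbol a+2s(\boldsymbol a\otimes\boldsymbol b+\boldsymbol b\otimes\boldsymbol a)+\boldsymbol b\otimes\boldsymbol b$$

has degree at most three. Hence $A=cA_0+FM$ with a constant matrix $M$. The quartic part $x^2y^2M$ must annihilate $(y,-x)$ for all $x$ and $y$, so $M=0$. Therefore

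$$\Lambda=-4c^2F\,(c_1x-c_2y)^2,$$

which is either zero or has a linear factor. Both are excluded.

*Sextics.* Here $F$ is proportional to $\Lambda$, and each singular point has delta invariant at most 5. A singularity that is not simple has multiplicity at least four, or is a triple point with an infinitely near triple point. Its delta invariant is then at least 6. All the singularities of $\mathcal C$ are therefore simple. Consequently the compact connected double cover $\mathcal X:\ w^2=\Lambda$ has only singularities of the form $\mathbb C^2/\mathcal G$, where the finite group $\mathcal G\subset SL_2(\mathbb C)$ acts freely away from the origin (Barth *et al.* 2004, chapters II and III).

As in Soukhanov (2014), $A^{-1}$ lifts to a non-degenerate holomorphic metric on the orbifold $\mathcal X$. Indeed, near a smooth point of $\mathcal C$, choose coordinates in which $\mathcal C=\{y=0\}$. The tangency condition gives $A^{xy}=yb$ and $A^{yy}=yc$ with holomorphic $b$ and $c$. Since $\det A$ has a simple zero, $A^{xx}c\ne0$ on $\mathcal C$. In the coordinate $\zeta=\sqrt y$, one has $A^{x\zeta}=\zeta b/2$ and $A^{\zeta\zeta}=c/4$, which is regular and non-degenerate. At a singular point, the metric and its inverse extend to the origin of $\mathbb C^2$ by Hartogs' theorem.

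The Gaussian curvature $\mathcal K$ of this metric is holomorphic on $\mathcal X$, and hence constant. At real points it is the curvature of a Riemannian metric on the sphere. The Gauss–Bonnet theorem gives $\mathcal K>0$.

On the other hand, the area form $\varpi=\mathrm dx\wedge\mathrm dy/w$ is single-valued on $\mathcal X$. It defines a parallel rotation through a right angle. The $+\mathrm i$ eigenspaces of this rotation form a holomorphic line bundle that is preserved by the Levi-Civita connection. For a local non-vanishing holomorphic section $e$, write $\nabla e=\theta\otimes e$, so that $\mathrm d\theta=\pm\mathrm i\mathcal K\varpi$.

Choose a smooth Hermitian norm on the bundle. The form $\eta=\theta-\partial\ln\|e\|^2$ does not depend on $e$ and is globally defined. The form $\mathrm d\partial\ln\|e\|^2$ has type $(1,1)$, so its product with $\bar\varpi$ vanishes. Stokes' theorem now gives

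$$0=\int_{\mathcal X}\mathrm d(\eta\wedge\bar\varpi)=\pm\mathrm i\mathcal K\int_{\mathcal X}\varpi\wedge\bar\varpi.$$

The last integral is positive, so $\mathcal K=0$. This is a contradiction.

Thus every $F_\nu$ is a non-singular quadratic form without real zeros.

## Appendix D. Completeness of the classification

For a matrix $M$, write $\boldsymbol X[M]=\boldsymbol n\times M\boldsymbol n$. If $\boldsymbol X[M]$ is divisible by a quadratic form, the quotient is a constant vector orthogonal to every $\boldsymbol n$. In that case $\boldsymbol X[M]=0$ and $M\simeq0$.

*One quadratic factor.* Let $q$ be a factor of $Z$, and choose complex coordinates in which $q=\boldsymbol n\cdot\boldsymbol n$. By (C 3), $\boldsymbol n\times D\boldsymbol n$ is $q$ times a quadratic vector orthogonal to $\boldsymbol n$. Any such vector has the form $\boldsymbol X[T]$. After the substitution (3.2) with $-T$, one therefore has $D\boldsymbol n=b(\boldsymbol n)\boldsymbol n$ for a quadratic form $b$.

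The biquadratic form $\boldsymbol p\cdot(D-bI)\boldsymbol p$ is then unchanged by $\boldsymbol p\to\boldsymbol p+t\boldsymbol n$. Having equal degrees in $\boldsymbol n$ and $\boldsymbol p$, it is invariant under $SL_2$ acting on the pair. It is hence a quadratic form $q_U(\boldsymbol n\times\boldsymbol p)$ (Weyl 1939). For $\boldsymbol p\cdot\boldsymbol n=0$,

$$q_U(\boldsymbol n\times\boldsymbol p)=q(\boldsymbol n)q(\boldsymbol p)\operatorname{tr}U-q_U(\boldsymbol n)q(\boldsymbol p)-q(\boldsymbol n)q_U(\boldsymbol p).$$

One may therefore take

$$D=qC+q_BI. \tag{D 1}$$

Restricting $\mathcal A$ to $q(\boldsymbol n)=0$ shows that $(B,C)$ is unique up to the shift $(B+sI,\,C-sI)$. If $q$ and the coordinates are real, $B$ and $C$ can be taken real.

*A second quadratic form.* Let $h=q_H$, where $H$ is diagonal and not a multiple of $I$. Two facts are needed.

(a) If $H$ is invertible and $h$ satisfies (C 3), then $B=\mu H$ and $C=\lambda H^{-1}$ after a shift.

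(b) If $\boldsymbol n\times D\nabla(h/q)$ is a polynomial, then $B\simeq\mu H\simeq C$ for some $\mu$.

By (D 1), the two hypotheses read, respectively,

$$h\ \text{ divides }\ q\boldsymbol X[CH]+q_B\boldsymbol X[H],\qquad q\ \text{ divides }\ q_B\boldsymbol X[H]-h\boldsymbol X[C]. \tag{D 2}$$

In both cases, the components of $q_B\boldsymbol X[H]$ lie in the ideal generated by $q$ and $h$. It will first be shown that $B\simeq\mu H$.

If $H$ has distinct eigenvalues, the conics $q=0$ and $h=0$ meet at four points in general position. At these points $\boldsymbol X[H]\ne0$, so $q_B$ vanishes there. It is thus a linear combination of $q$ and $h$.

Otherwise, $H=h_1I+\eta\,\boldsymbol e_3\otimes\boldsymbol e_3$ with $\eta\ne0$. Then $\boldsymbol X[H]=\eta n_3(n_2,-n_1,0)$, and the ideal is generated by $n_1^2+n_2^2$ and $n_3^2$. The terms linear in $n_3$ show that, after a shift, $q_B=n_3\,\boldsymbol l\cdot\boldsymbol n$ for some vector $\boldsymbol l$. Hence

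$$q_B\boldsymbol X[H]=(h-h_1q)\,\boldsymbol X[\boldsymbol e_3\otimes\boldsymbol l].$$

Now (D 2) gives $CH\simeq h_1\boldsymbol e_3\otimes\boldsymbol l$ in case (a), and $C\simeq\boldsymbol e_3\otimes\boldsymbol l$ in case (b). Since $C$ is symmetric, $l_1=l_2=0$ in both cases. So again $B\simeq\mu H$.

Shift so that $B=\mu H$. Then (D 2) states that $h$ divides $\boldsymbol X[CH]$ in case (a), and that $q$ divides $\boldsymbol X[\mu H-C]$ in case (b). This proves both facts.

These facts apply whenever $q$ and $h$ are both real or are complex conjugates. In the first case, $q$ is definite up to sign. In the second, $\operatorname{Re}q$ and $\operatorname{Im}q$ have no common real zero, so some real combination of them is positive definite (Calabi 1964). In either case, the two forms are diagonal in a common real basis, and a rescaling of the axes gives $q=\boldsymbol n\cdot\boldsymbol n$.

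*The possible denominators.* The polynomial $Z$ is real up to a constant and has one, two or three quadratic factors. Once $\mathcal A$ and $\psi$ are known, the vanishing of the current fixes $Y$, as in § 4.

If $Z=q$, then $q$ is real, and (C 2) and (D 1) give family I.

If $Z=qh$, then $q$ and $h$ are real or conjugate, and (C 2) and (a) give family II. The reality conditions on $\lambda,\mu,\alpha,\beta$ follow from the uniqueness of these coefficients. In the conjugate case, multiplying $P$ by a phase makes $\operatorname{Re}P$ positive definite.

If $Z=q^2$, then $q$ and $R$ can be taken real. The vector $\boldsymbol n\times D\nabla(R/q)$ is a polynomial by (C 1)–(C 3), and (b) gives family III.

It remains to exclude $\deg Z=6$, in which case $Z$ is proportional to $\Lambda$. There are three subcases.

Suppose first that $Z=qhh'$ with distinct factors, labelled so that $q$ and $h$ are real or conjugate. By (a), one may take $B=\mu H$ and $C=\lambda H^{-1}$. Then $\Lambda$ is a polynomial in the $n_i^2$, so $h'=q_{H'}$ is also diagonal. Applying (a) to $h'$ gives $B+sI=\mu'H'$ and $C-sI=\lambda'H'^{-1}$ for some $s$. Here $s\ne0$, because $H'$ is not proportional to $H$. Both $BC$ and $(B+sI)(C-sI)$ are multiples of $I$, and hence $B\simeq C$.

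Suppose next that $Z=q^2h$. Then $q$, $h$ and $R$ can be taken real. Applying (a) to $h$, and (b) to $R$ after a rotation, again gives $B=\mu H$, $C=\lambda H^{-1}$ and $B\simeq C$.

In these two subcases, $\mu H-\lambda H^{-1}$ is a multiple of $I$, with $\lambda$ and $\mu$ not both zero. Hence $H$ has exactly two eigenvalues, say $h_1$ (double) and $h_3$, and $\mu h_1h_3=-\lambda$. Consequently

$$\mathcal A(\boldsymbol e_3,\boldsymbol e_1)=\lambda/h_1+\mu h_3=0.$$

The coordinate axes are real directions, so this contradicts (3.5).

Suppose finally that $Z=q^3$, so that $q$, $B$ and $C$ are real. From (D 1),

$$\Lambda/q=q_B^2+q_B(q\operatorname{tr}C-q_C)+q\,q_{\operatorname{adj}C},$$

and this must be a non-zero multiple of $q^2$. Thus $q$ divides $q_B(q_B-q_C)$. After a shift, either $B=0$ or $B=C$.

If $B=0$, then $\operatorname{adj}C$ is a non-zero multiple of $I$, so $C\simeq0$. If $B=C$, then $C\operatorname{tr}C+\operatorname{adj}C\simeq0$, which by the Cayley–Hamilton theorem means $C^2\simeq0$. The eigenvalues $c_i$ of $C$ then have equal moduli, and (3.5) requires $c_i+c_j>0$ for $i\ne j$. So again $C\simeq0$.

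In both cases $D$ is a multiple of $qI$. Solving (C 1) then shows that the denominator of $\boldsymbol g$ divides $q^2$, which contradicts $Z=q^3$. The classification is complete.

## Appendix E. Convergence of the series

Let $\mathcal F_\epsilon=(1-\epsilon)\mathcal F_0+\epsilon\mathcal F$. For $0\le\epsilon\le1$, this is the Fokker–Planck operator of a non-degenerate diffusion on the sphere. It is elliptic, its kernel is spanned by a positive function, and its range consists of the functions with zero mean. It is therefore an isomorphism between the zero-mean subspaces of the Sobolev space $H^2$ and of $L^2$.

Invertibility is an open condition, and the inverse depends analytically on $\epsilon$. Hence

$$\psi^{(\epsilon)}=\psi_0-\mathcal F_\epsilon^{-1}(\mathcal F_\epsilon\psi_0)$$

is analytic, with values in $H^2\subset C^0$, on a complex neighbourhood of $[0,1]$. It satisfies $\mathcal F_\epsilon\psi^{(\epsilon)}=0$ and has unit integral. Its Taylor coefficients at $\epsilon=0$ are therefore given by (5.1), and $\psi^{(1)}=\psi$.

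For $|z|\le1$ and $0<r<1$,

$$\ln(1-r)\le\operatorname{Re}\ln(1-rz)\le\ln2,\qquad|\operatorname{Im}\ln(1-rz)|\le\pi/2.$$

For $r$ close enough to 1, the function $\epsilon(z)=\ln(1-rz)/\ln(1-r)$ thus maps the closed unit disc into that neighbourhood. The composite $\psi^{(\epsilon(z))}$ is then analytic on a disc of radius greater than one. Its Taylor series is the rearrangement of (5.3). Since $\epsilon(1)=1$, this series converges geometrically to $\psi$ at $z=1$.
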